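\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\AW}{\textup{AW[*]}}

\title{FO Model Checking of Semialgebraic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complexity of FO model checking on all semialgebraic
families of graphs, i.e., families whose vertices are tuples of reals
and whose adjacency is a fixed Boolean combination of polynomial
inequalities. For every such family, the problem for $n$ given
vertices takes linear time, takes time $\Theta(n\log n)$, or is
AW[*]-hard. Hardness is characterized by a single geometric
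obstruction, and the families without it are exactly the monadically
dependent ones. On these families, every FO query reduces in time
$O(n\log n)$ to comparisons of integer labels. We also show that the
presence of the obstruction is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

An algorithmic meta-theorem gives efficient algorithms for all
problems that can be stated in a logic, provided that the inputs come
from a suitable class. For first order (FO) logic, such theorems were
first found for sparse graphs, from graphs of bounded
degree~\cite{See96} to classes of bounded expansion~\cite{DKT13} and
nowhere dense classes~\cite{GKS17}.

Ganian, Hlin\v{e}n\'y, Kr\'al', Obdr\v{z}\'alek, Schwartz and
Teska~\cite{GHK15} turned to dense graphs given by geometry. They
proved that FO properties of interval graphs with lengths from a fixed
finite set can be decided from the representation in time
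$O(n\log n)$, and that the problem is hard once the lengths may vary in
an open set. Other geometric classes were then treated one at a time,
using posets of bounded width~\cite{GHL15,HPR19} and
twin-width~\cite{BKTW22,BCK22,HP22,GKM25}.

Recently, Dreier, M\"ahlmann and Toru\'nczyk proved that FO model
checking can be solved in time $O(n^{3+\varepsilon})$ on every
monadically dependent class~\cite{DMT26}. They had earlier shown that
it is \AW-hard on all other hereditary classes~\cite{DMT24}. For
geometric graphs, these theorems leave three questions. Which geometric
definitions give monadically dependent classes? Can a representation
make any other class tractable? And is the time $O(n\log n)$, which is
too short even to list the edges, special to intervals? We answer
these questions for all families defined by polynomial inequalities.

A \emph{semialgebraic graph} $\Gamma=(V,E)$ consists of a
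semialgebraic set $V\subseteq\RR^m$ and a symmetric semialgebraic
relation $E\subseteq V\times V$, possibly with loops. A
\emph{$\Gamma$-graph} is a finite graph together with a
\emph{representation}: a map from its vertices to $V$ such that two
distinct vertices are adjacent exactly when their images are related by
$E$. Intersection graphs of intervals, arcs, chords, disks, segments
and boxes all arise in this way, and so do their subclasses given by
polynomial constraints on the individual objects. Input graphs may have
colored vertices. Two points of $V$ are \emph{twins} if they have the
same neighbors in $\Gamma$.

Our obstruction is called a \emph{crossing} and is defined in
Section~\ref{sec:crossing}. Informally, it consists of two quantities
attached to a point of $V$ such that each can be read off from
adjacencies and each can vary while the other stays fixed. The two end
points of an interval are an example.

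\begin{thm}\label{thm:main}
Every semialgebraic graph $\Gamma$ satisfies exactly one of the
following. Here the input is a representation of an $n$-vertex colored
$\Gamma$-graph.
\begin{enumerate}
\item $\Gamma$ has finitely many classes of twins, and every FO
sentence can be decided in time $O(n)$.
\item $\Gamma$ has infinitely many classes of twins and no crossing.
Every FO sentence can be decided in time $O(n\log n)$, and some
sentence requires algebraic computation trees of depth
$\Omega(n\log n)$.
\item $\Gamma$ has a crossing, and FO model checking is \AW-hard.
\end{enumerate}
The class of $\Gamma$-graphs is monadically dependent if and only if
$\Gamma$ has no crossing.
\end{thm}

The algorithm handles formulas with free variables as well.

\begin{thm}\label{thm:labels}
Let $\Gamma$ be a semialgebraic graph with no crossing and let
$\varphi(x_1,\dots,x_k)$ be an FO formula. Given a representation of an
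$n$-vertex colored $\Gamma$-graph, one can compute in time $O(n\log n)$
integer labels $\lambda_1(x),\dots,\lambda_c(x)$ of magnitude $O(n)$
for all vertices $x$, such that $\varphi$ is equivalent to a Boolean
combination of comparisons $\lambda_i(x_p)\le\lambda_j(x_q)$. The
number $c$ and the Boolean combination depend only on $\Gamma$ and
$\varphi$.
\end{thm}

In particular, $\varphi$ can then be tested on any tuple in constant
time. The theorems concern the full family defined by $\Gamma$; we make
no claim about arbitrary hereditary subclasses of a hard family.

Our proofs do not use~\cite{DMT24,DMT26}. We show that, in the absence
of crossings, the quantities readable from a point are linearly ordered
by algebraic dependence. The coarsest of them splits the graph into
pieces of smaller dimension, which interact only through a linear
order. A compactness argument turns this into an algorithm that
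recurses on the dimension. Splitting a structure into independent
pieces follows the ideas of Baldwin and Shelah~\cite{BS85}, and the
composition step is in the spirit of Feferman and Vaught~\cite{FV59}.
The closest model-theoretic result that we know is due to Braunfeld and
Laskowski~\cite{BL24}: an o-minimal theory is monadically dependent
exactly when it is trivial. That result concerns a whole o-minimal
structure, whereas we consider one relation on a set of arbitrary
dimension inside the real field.

Section~\ref{sec:prelim} fixes the notation and the computational
model, and defines crossings. Section~\ref{sec:structure} describes the
graphs without crossings, and Section~\ref{sec:mc} contains the
algorithm and the matching lower bound. In Section~\ref{sec:interpret},
we interpret all graphs in any family with a crossing and prove that
the existence of a crossing is undecidable.

\section{Preliminaries}\label{sec:prelim}

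As in~\cite{GHK15}, algorithms run on a RAM that performs arithmetic
operations and comparisons of reals at unit cost. The real parameters
of $\Gamma$ are available as constants. We never extract roots. The
value of a fixed semialgebraic function is stored \emph{symbolically},
as the name of the function and its argument. By Tarski's quantifier
elimination, any fixed semialgebraic condition on such values can be
tested in constant time.

\subsection{Parameterized Complexity}

FO model checking is parameterized by the length of the sentence. It is
\AW-complete on general graphs~\cite{DFT96}, and hence, by passing to
incidence graphs, on bipartite graphs without isolated vertices. Our
hardness reduction runs on a Turing machine and outputs each point
symbolically, as the value of one of finitely many fixed semialgebraic
functions at rationals with $O(\log n)$ bits. If $\Gamma$ is defined
over $\QQ$, the coordinates are algebraic numbers of bounded degree and
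logarithmic bit size. For such inputs our algorithms take polynomial
time on a Turing machine, so the dichotomy between tractable and hard
families also holds there.

A class of graphs is \emph{monadically dependent} if there is no FO
formula $\varphi(x,y)$ such that every finite bipartite graph is
defined by $\varphi$ between two vertex sets of some colored graph from
the class.

\subsection{Real Closed Fields}

Fix a sufficiently saturated and strongly homogeneous real closed field
$\MM\supseteq\RR$. We evaluate semialgebraic definitions in $\MM$ when
convenient. The letters $K,L,F$ denote small real closed subfields. For
a tuple $a$, let $K\gen a$ be the real closure of $K(a)$ in $\MM$, and
let $\dim(a/K)$ be its transcendence degree over $K$. We write
$a\in K\gen b$ if all coordinates of $a$ lie in this field. We write
$a\perp_K b$ if $\dim(a/K\gen b)=\dim(a/K)$; this relation is
symmetric. Finally, $a\equiv_K a'$ means that $a$ and $a'$ have the
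same type over $K$, i.e., they are conjugate under an automorphism of
$\MM$ fixing $K$.

We use cell decomposition, the monotonicity theorem, definable choice,
uniform finiteness and definability of dimension, together with the
following standard facts; see~\cite{BCR98,vdD98}.

\begin{enumerate}
\item[(F1)] The elements of $K\gen a$ are the values at $a$ of
$K$-definable functions. The dimension of a $K$-definable set is the
maximum of $\dim(a/K)$ over its points.
\item[(F2)] Given $a$ and $L\supseteq K$, there is $a'\equiv_K a$ with
$a'\perp_K L$. Every neighborhood of $a$ contains an open box around
$a$ whose end points are algebraically independent over $L$.
\item[(F3)] A \emph{locus} of $a$ over $K$ is a $K$-definable set
$X\ni a$ of dimension $\dim(a/K)$. Every $K$-definable subset of $X$
containing $a$ is a neighborhood of $a$ in $X$, so any two loci agree
near $a$. Functions on $X$ definable over $K$ are continuous near $a$.
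Every transcendence basis of $K\gen a$ over $K$ gives a $K$-definable
chart of $X$ at $a$, i.e., a homeomorphism of a neighborhood of $a$ in
$X$ onto an open set that sends $a$ to this basis.
\item[(F4)] Let $L$ be generated by $F_1$ and $F_2$. If
$\dim(a/F_1)=\dim(a/F_2)=\dim(a/L)$, then $\dim(a/F_1\cap F_2)$ has the
same value.
\item[(F5)] A product of open cells remains definably connected after
the removal of a definable set of codimension at least two.
\end{enumerate}
Fact (F4) is the usual argument with canonical bases. The smallest
variety containing $a$ and defined over the algebraic closure of $L$ is
defined over both algebraically closed fields $F_j[\sqrt{-1}]$. Hence
its field of definition lies in their intersection
$(F_1\cap F_2)[\sqrt{-1}]$.

\subsection{Crossings}\label{sec:crossing}

Let $X,Y\subseteq V$ and $f\colon X\to Y$ be semialgebraic. We call $f$
a \emph{star map} if one of the equivalences
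\[
E(x,y)\iff y=f(x),\qquad\qquad E(x,y)\iff y\ne f(x)
\]
holds throughout $X\times Y$. We call $f$ a \emph{threshold map} if,
for some semialgebraic linear order $\prec$ on $Y$, one of the
equivalences
\[
E(x,y)\iff f(x)\prec y,\qquad\qquad E(x,y)\iff f(x)\preceq y
\]
holds throughout $X\times Y$. A \emph{reading} of $X$ is a composition
\[
X=X_0\to X_1\to\dots\to X_\ell,\qquad \ell\ge0,
\]
of star maps, except that the last map may instead be a threshold map.
The identity is a reading, and a restriction of a reading is a reading.

A \emph{crossing} consists of a non-empty semialgebraic set
$X\subseteq V$ and two readings $g,h$ of $X$, such that $h$ takes
infinitely many values on every non-empty fiber of $g$, and $g$ takes
infinitely many values on every non-empty fiber of $h$.

For fixed defining formulas, being a crossing is a first order
condition on their parameters. Thus the existence of a crossing does
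not depend on whether parameters are taken from $\RR$, from $\MM$, or
from any real closed field over which $\Gamma$ is defined.

For example, consider intervals whose lengths range over an open set,
and let $X$ be a small open set of such intervals. Let $Y$ consist of
the intervals of one fixed length that start near the right end points
of the members of $X$. Sending $x\in X$ to the member of $Y$ that
starts where $x$ ends is a threshold map. There is a symmetric map for
the left end points, and the two maps form a crossing.

\section{Structure of Graphs without Crossings}\label{sec:structure}

In this section, $\Gamma=(V,E)$ has no crossing and is defined over
$K$, and $V$ is evaluated in $\MM$. We aim at the following statement.

\begin{thm}\label{thm:structure}
One can assign to each $a\in V$ a real closed field $\tau(a)$ with
$K\subseteq\tau(a)\subseteq K\gen a$, invariantly under automorphisms
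fixing $K$, such that $\tau(a)=K$ only if $a\in K^m$ and the following
holds.

Let $a,b,a',b'\in V$ satisfy $\tau(a)\ne\tau(b)$ and
$\tau(a')\ne\tau(b')$. Let $u$ and $v$ be transcendence bases of
$\tau(a)$ and $\tau(b)$ over $K$, and suppose that
$(a,u)\equiv_K(a',u')$ and $(b,v)\equiv_K(b',v')$. If $|u|=|v|=1$,
suppose also that $(u,v)\equiv_K(u',v')$. Then
$E(a,b)\iff E(a',b')$.
\end{thm}

We start with a pointwise form of the hypothesis.

\begin{lem}\label{lem:compare}
If $L\supseteq K$ and $g,h$ are $L$-definable readings defined at $a$,
then $g(a)\in L\gen{h(a)}$ or $h(a)\in L\gen{g(a)}$.
\end{lem}

\begin{proof}
Suppose not, and let $X$ be a locus of $a$ over $L$ contained in both
domains. Let $X'$ be the set of $x\in X$ such that, in every
neighborhood of $x$ in $X$, the map $h$ takes infinitely many values on
the $g$-fiber of $x$, and vice versa.

We have $a\in X'$. Otherwise, by (F2), the condition fails in a box
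whose end points $e$ are independent over $L\gen a$. Then, say,
$h(a)\in L\gen{e,g(a)}$, and $e\perp_L a$ gives $h(a)\in L\gen{g(a)}$.
By (F3), the interior of $X'$ in $X$ is non-empty, and $g$ and $h$ form
a crossing on it.
\end{proof}

A field $F$ with $K\subseteq F\subseteq K\gen a$ is \emph{visible from
$a$} if there are a tuple $w\perp_K a$ and a $K\gen w$-definable
reading $g$, defined at $a$, such that $K\gen{w,g(a)}=F\gen w$.

The fields visible from $a$ form a chain. Indeed, let $w$ and $w'$
witness the visibility of $F$ and $F'$. After replacing $w'$ by a
conjugate over $K\gen a$, we have $(w,w')\perp_K a$. By
Lemma~\ref{lem:compare}, we may assume that $F\subseteq F'\gen{w,w'}$.
Since $(w,w')\perp_{F'}a$, this gives $F\subseteq F'$.

The field $K\gen a$ is visible through the identity. For
$a\notin K^m$, we define $\tau(a)$ as the least visible field different
from $K$. For $a\in K^m$, we set $\tau(a)=K$. This definition is
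invariant.

Let $X$ and $Y$ be loci of $a$ and $b$ over $K$. Let $\partial$ be the
set of points of $X\times Y$ at which the restriction of $E$ to
$X\times Y$ is not locally constant. We call $(a,b)$ a \emph{boundary
pair} if $(a,b)\in\partial$. We call it a \emph{link} if, moreover, the
local dimension of $\partial$ at $(a,b)$ equals $\dim(a,b/K)$. Both
notions are symmetric and independent of the choice of the loci.

\begin{lem}\label{lem:link}
If $(a,b)$ is a link, then $\tau(a)=\tau(b)$.
\end{lem}

\begin{proof}
The set $\partial$ has empty interior in $X\times Y$, so the number
\[
k=\dim(a/K)+\dim(b/K)-\dim(a,b/K)
\]
is positive. Choose coordinates $w$ of $b$ that form a transcendence
basis of $b$ over $K\gen a$. Extend them by $k$ further coordinates $y$
to a transcendence basis of $b$ over $K$, and use $(w,y)$ as a chart of
$Y$. We have $y=\gamma(a,w)$ for a $K$-definable function $\gamma$.

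The graph of $\gamma$ is a locus of $(a,b)$, so it agrees with
$\partial$ near $(a,b)$. Near this point, $E$ is constant on the graph
by (F3), and it is locally constant off the graph. The complement of
the graph is locally connected in one piece if $k\ge2$, and it has two
sides if $k=1$. As $E$ is not constant near $(a,b)$, there are two
possibilities. Either $E$ or its complement coincides with the graph
near $(a,b)$, or $k=1$ and $E$ takes opposite values on the two sides.

Now fix the first coordinates in $Y$ to be $w$, and let $f(x)$ be the
point of $Y$ with coordinates $(w,\gamma(x,w))$. Restrict $X$ and this
slice of $Y$ to suitable small boxes around $a$ and $b$, with end
points $e$ algebraically independent over $K\gen{a,b}$. Then $f$ is a
star map in the first case and a threshold map in the second. It is
defined over $K\gen{w,e}$, it satisfies $f(a)=b$, and
$(w,e)\perp_K a$.

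Take a conjugate $(b',w',e')$ of $(b,w,e)$ over $K\gen a$ that is
independent of $(b,w,e)$ over $K\gen a$, and put $L=K\gen{w,e,w',e'}$.
Then $L\perp_K a$. Both $b$ and $b'$ are values at $a$ of $L$-definable
readings, and both have dimension $k$ over $L$. By
Lemma~\ref{lem:compare}, $L\gen b=L\gen{b'}$. Therefore
\[
\dim(a/K\gen{b,b'})\ \ge\ \dim(a/L\gen b)\ =\ \dim(a/K)-k
\ =\ \dim(a/K\gen b)\ =\ \dim(a/K\gen{b'}),
\]
and equality holds throughout.

Put $F=K\gen b\cap K\gen{b'}$. By (F4), $\dim(a/F)=\dim(a/K)-k$. Since
$b$ and $b'$ are independent over $K\gen a$, we have
$F\subseteq K\gen a$. So $F$ has transcendence degree $k$ over $K$. The
field $K\gen a\cap K\gen b$ contains $F$ and has transcendence degree
at most $k$, so
\[
F=K\gen a\cap K\gen b .
\]
Comparing dimensions gives $K\gen{w,e,b}=F\gen{w,e}$. Thus $F$ is
visible from $a$. By symmetry, it is visible from $b$. Hence $\tau(a)$
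and $\tau(b)$ are subfields of $F$ different from $K$. If $k=1$, both
are equal to $F$.

Suppose that $k\ge2$, so that $f$ is a star map. Let a tuple $v$ and a
reading $h$ witness that $\tau(b)$ is visible from $b$. Conjugating
over $K\gen b$, we may assume that $v\perp_K(a,b,e)$. After restricting
the domains, $h\circ f$ is a reading defined at $a$. It is definable
over $K\gen{w,e,v}$, we have $(w,e,v)\perp_K a$, and
\[
K\gen{w,e,v,h(f(a))}=\tau(b)\gen{w,e,v}.
\]
So $\tau(b)$ is visible from $a$, which gives
$\tau(a)\subseteq\tau(b)$. The other inclusion follows by symmetry.
\end{proof}

\begin{lem}\label{lem:boundary}
If $(a,b)$ is a boundary pair, then $\tau(a)=\tau(b)$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$ be smaller than every positive element of
$K\gen{a,b}$. Among the points of $\partial$ at distance less than
$\varepsilon$ from $(a,b)$, choose $(a',b')$ of maximum dimension over
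$K\gen{a,b,\varepsilon}$. By (F3), $a'\equiv_K a$ and $b'\equiv_K b$,
so $X$ and $Y$ are loci of $a'$ and $b'$. The local dimension of
$\partial$ at $(a',b')$ is at most $\dim(a',b'/K)$ by the choice of
this point, and the reverse inequality always holds. So $(a',b')$ is a
link.

By Lemma~\ref{lem:link}, there are $K$-definable maps $f$ and $g$ such
that $f(a')=g(b')$ generates $\tau(a')=\tau(b')$. These maps are
continuous at $a$ and $b$. Hence the distance between $f(a)$ and $g(b)$
is smaller than every positive element of $K\gen{a,b}$. It belongs to
this field, so it is zero. By invariance,
$\tau(a)=K\gen{f(a)}=K\gen{g(b)}=\tau(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Extend $u$ and $v$ to transcendence bases $x$ of $K\gen a$ and $y$ of
$K\gen b$, with $u$ and $v$ listed first. Use them as charts of the two
loci. The points $a'$ and $b'$ lie in the same charts, and their
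coordinates $x'\equiv_K x$ and $y'\equiv_K y$ start with $u'$ and $v'$.

Suppose that $\tilde x\equiv_K x$, that $\tilde y\equiv_K y$, and that
$E$ is not locally constant at $(\tilde x,\tilde y)$ in these charts.
By Lemma~\ref{lem:boundary}, the initial parts $\tilde u$ and
$\tilde v$ generate the same field. So $|u|=|v|$ and
$\tilde v=h(\tilde u)$ for some $K$-definable map $h$.

By compactness, there are $K$-definable open cells $C\ni x$ and
$D\ni y$ and finitely many $K$-definable maps $h$ such that $E$ is
locally constant on $C\times D$ outside the sets
$\{\tilde v=h(\tilde u)\}$. No maps are needed if $|u|\ne|v|$. Let
$C_0$ and $D_0$ be the projections of $C$ and $D$ to their first $|u|$
and $|v|$ coordinates. Let $\Omega$ be $C_0\times D_0$ with the graphs
of these maps removed.

Both $(u,v)$ and $(u',v')$ lie in $\Omega$, because
$\tau(a)\ne\tau(b)$ and $\tau(a')\ne\tau(b')$. They also lie in the
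same definably connected component of $\Omega$. If $|u|\ne|v|$, nothing
was removed. If $|u|=|v|\ge2$, apply (F5). If $|u|=|v|=1$, the
components are $K$-definable and the two pairs have the same type. The
case $|u|=|v|=0$ is excluded by $\tau(a)\neq\tau(b)$.

An open cell is definably homeomorphic, over its projection, to the
product of this projection with an open cube. So the preimage of our
component in $C\times D$ is definably connected. The relation $E$ is
locally constant on it, and hence constant.
\end{proof}

\section{FO Model Checking}\label{sec:mc}

The algorithm recurses into subsets of $V$ that depend on the input, so
we work with families. Let $K_0$ be a countable real closed subfield of
$\RR$. Let $(\Gamma_w)_{w\in W}$ be a $K_0$-definable family of graphs
$\Gamma_w=(V_w,E_w)$ with $\dim V_w\le d$, none of which has a
crossing. By transfer, the same holds for $w\in W$ with coordinates in
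$\MM$. In this section, \emph{definable} means definable from $K_0$ and
$w$ by a formula that does not depend on $w$.

A \emph{sample} consists of a real closed field $M\supseteq K_0$, a
parameter $w\in W(M)$, a possibly infinite set $A\subseteq V_w(M)$, and
a fixed finite number of subsets of $A$, called colors. Samples are the
models of a first order theory. We write $\Gamma[A]$ for the colored
graph, with loops, induced on $A$.

Assume that $d\ge1$. A \emph{cover of order $e\ge0$} is a definable
family of sets $P_u\subseteq V_w$, for $u\in M^e$, such that each $P_u$
has dimension less than $d$ and each point lies in at most $c$ of the
sets, for some constant $c$. The sets need not exhaust $V_w$. A family
with these properties for one value of $w$ becomes a cover if we make
it empty for the values of $w$ at which they fail.

The \emph{piece} of $P$ at $u$ is the graph $\Gamma[A\cap P_u]$,
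expanded by all unary predicates $D(u,\cdot)$ with $D$ definable. We
call $u$ a \emph{key} of $P$ if this piece is non-empty. A \emph{test}
is an FO sentence about the piece at $u$, viewed as a property of $u$.
The \emph{key structure} of $P$ has the keys as its elements and the
tests as its unary predicates. If $e=1$, it also carries all definable
binary relations. A \emph{statistic} is either a definable condition on
$w$ or an FO sentence about the key structure of a cover. Each
statistic is a first order statement about the sample.

Covers of the same order are closed under finite unions, taken
separately for each $u$. A piece or key structure of one cover is
definable in the corresponding piece or key structure of the union.
Thus any finite set of formulas about several covers of one order can
be rewritten as formulas about a single cover.

\begin{lem}\label{lem:statistics}
Every FO sentence about $\Gamma[A]$ is equivalent, in all samples, to a
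Boolean combination of statistics.
\end{lem}

\begin{proof}
By compactness, it suffices to take two samples $(M,w,A)$ and
$(M',w',A')$ that agree on all statistics, and to show that $\Gamma[A]$
and $\Gamma[A']$ are elementarily equivalent. We may assume that both
samples are $\omega$-saturated. As $w$ and $w'$ have the same type over
$K_0$, we may identify them and embed $M$ and $M'$ in $\MM$ over
$K=K_0\gen w$. Let $\tau$ be given by Theorem~\ref{thm:structure}.

If $a\in A$ and $u$ is a transcendence basis of $\tau(a)$ over $K$,
then $a\in P_u$ for some cover $P$. For empty $u$, the point $a$ is
definable and we take $\{a\}$. Otherwise, write $u=t(a)$ with $t$
definable, and take those fibers of $t$ that have dimension less than
$d$. Only finitely many fibers are omitted. They lie over points with
coordinates in $K$, so the fiber over $u$ is not among them.

Let $u,u'$ have length $e$, and let $\bar a$ be a tuple that lies in a
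piece at $u$. Write $(u,\bar a)\approx(u',\bar a')$ if, for every cover
$P$ of order $e$ with $\bar a$ in $P_u$, the tuple $\bar a'$ lies in
$P_{u'}$ and the two tuples satisfy the same formulas in the two
pieces. For empty tuples, this says that $u$ and $u'$ pass the same
tests. By closure under unions, $\approx$ is symmetric. By closure
under unions and saturation, it has the following extension property:
if $(u,\bar a)\approx(u',\bar a')$ and $a$ lies in a piece at $u$, then
$(u,\bar aa)\approx(u',\bar a'a')$ for some $a'\in A'$. In this case
the predicates $D(u,\cdot)$ ensure that $(a,u)\equiv_K(a',u')$.

We describe a strategy for the duplicator in the
Ehrenfeucht--Fra\"\i ss\'e game. The chosen vertices are divided into
non-empty groups $\bar a_i$ in $A$ and $\bar a'_i$ in $A'$, with
associated tuples $u_i$ and $u'_i$, subject to three conditions.
\begin{enumerate}
\item[(a)] The tuple $u_i$ is a transcendence basis of $\tau(a)$ for
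each $a$ in $\bar a_i$, and the fields $K\gen{u_i}$ are pairwise
distinct. The same holds in $A'$.
\item[(b)] $(u_i,\bar a_i)\approx(u'_i,\bar a'_i)$ for every $i$.
\item[(c)] The sequence of those $u_i$ that have length one and the
sequence of the corresponding $u'_i$ satisfy the same formulas in the
key structures of every cover that has all these $u_i$ as keys.
\end{enumerate}
Initially, (c) holds because the statistics agree. The conditions imply
that the chosen vertices define a partial isomorphism. Within a group,
this follows from (b). Between groups, it follows from
Theorem~\ref{thm:structure}, where (c) supplies
$(u_i,u_j)\equiv_K(u'_i,u'_j)$ for keys of length one.

By symmetry, suppose that the spoiler chooses $a\in A$. If
$\tau(a)=K\gen{u_i}$ for some $i$, we use the extension property;
condition (a) is preserved by the invariance of $\tau$. Otherwise, let
$u$ be a transcendence basis of $\tau(a)$, of length $e$. It is enough
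to find $u'\approx u$ such that $K\gen{u'}$ differs from all
$K\gen{u'_i}$ and (c) is preserved. The extension property then
provides $a'$.

If $e=1$, then (c), closure under unions and saturation give $u'$ such
that the extended sequences satisfy (c). Tests are predicates of the
key structures, so $u'\approx u$. Graphs of definable functions are
relations of the key structures, so $K\gen{u'}$ is a new field.

Suppose that $e\ne1$. Consider the pairs $(h,i)$ where $|u_i|=e$, the
map $h$ is definable, and $h(u_i)$ is a transcendence basis of
$K\gen{u_i}$. We need $u'$ that passes all tests passed by $u$ and
differs from every $h(u'_i)$. By saturation, it suffices to treat one
test $\chi$, which we may assume to imply that the piece is non-empty,
and finitely many pairs $(h,i)$.

Let $H$ and $H'$ be the resulting finite sets of values $h(u_i)$ and
$h(u'_i)$. Values with different indices $i$ are distinct by (a), and
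equalities between values with the same index are determined by the
type of $u_i$. So $h(u_i)\mapsto h(u'_i)$ is a bijection from $H$ to
$H'$. It preserves $\chi$ by (b). Indeed, $h$ is injective on a
definable set containing $u_i$, so composing the cover with $h$ on this
set gives a cover, on which $\chi\circ h$ is a test.

Let $j$ elements of $H$ pass $\chi$. Since $u\notin H$, at least $j+1$
keys pass $\chi$ in the first sample. This is a statistic, so it also
holds in the second sample. Hence some key outside $H'$ passes $\chi$,
as required.
\end{proof}

Key structures will be handled by the next lemma. It is an algorithmic
form of quantifier elimination for linear orders with monotone
relations; see Simon~\cite{Sim11} and Fortin~\cite{For19}.

\begin{lem}\label{lem:line}
Consider the ordered set $U=\{1,\dots,N\}$ with unary predicates and
with maps on $U\cup\{\pm\infty\}$, each declared to be non-decreasing
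or non-increasing. Every formula with at least one free variable, and
with variables ranging over $U$, is equivalent to a fixed
quantifier-free formula in an expansion by further such predicates and
maps. The expansion can be computed in time $O(N)$.
\end{lem}

\begin{proof}
It suffices to eliminate $\exists y$ from a conjunction of literals.
The literals involving only $y$ define a set $Q\subseteq U$. Writing
equality as two inequalities and distributing, we may assume that each
other literal involving $y$ is an inequality between terms $t(y)$ and
$s(z)$.

Terms are monotone. So, for a given value of $s(z)$, such a literal
defines an initial or a final segment of $U$, whose end point depends
monotonically on this value. We use $\pm\infty$ for empty segments.
Each such literal therefore becomes $y\ge l_i$ or $y\le r_j$, where
$l_i$ and $r_j$ are terms in the other variables and in new monotone
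maps. Include the bounds $y\ge1$ and $y\le N$.

Let $\nu(v)$ be the least element of $Q$ that is at least $v$, or
$+\infty$ if there is none. A suitable $y$ exists if and only if
$\nu(l_i)\le r_j$ for all $i$ and $j$. Every new map can be computed by
one scan.
\end{proof}

We say that an algorithm \emph{labels} a relation if it computes labels
for it as in Theorem~\ref{thm:labels}. Labelings of several relations
can be concatenated to label any Boolean combination of them. A truth
value attached to a vertex can be stored in two coordinates of its
label. Sentences are treated by adding a dummy free variable.

\begin{prop}\label{prop:family}
For every FO formula $\varphi(x_1,\dots,x_k)$, there is an algorithm
that, given a real parameter $w\in W$ and a colored set
$A\subseteq V_w$ of $n$ points, labels $\varphi$ on $\Gamma[A]$ in time
$O(n\log(n+1))$. The constants do not depend on $w$.
\end{prop}

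\begin{proof}
We use induction on $d$. If $d=0$, then $|V_w|$ is bounded, and a label
can hold the index of a point together with the whole truth table of
$\varphi$.

Let $d\ge1$. Regard $\varphi(a_1,\dots,a_k)$ as a sentence about the
sample with $k$ additional colors $\{a_1\},\dots,\{a_k\}$, which we
call \emph{marks}. By Lemma~\ref{lem:statistics}, it suffices to label
one statistic of the marked sample, viewed as a relation on the tuples
$(a_1,\dots,a_k)$. Conditions on $w$ are immediate. So let the
statistic be a sentence $\theta$ about the key structure of a cover
$P$.

Let $u_1(a),u_2(a),\dots$ be the keys $u$ with $a\in P_u$, in
lexicographic order. These are boundedly many partial semialgebraic
functions of $a$ and $w$. By sorting their values, we find all keys and
all pieces in time $O(n\log(n+1))$. The pieces have total size $O(n)$.
We include in the label of $a$ the number of its keys and their ranks.

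Let $\chi$ be a test occurring in $\theta$, and let
$I\subseteq\{1,\dots,k\}$. Let $\chi^I$ be the formula that expresses
$\chi$ when the piece contains exactly the marks with indices in $I$;
these marks become its free variables. The graphs induced on the sets
$P_u$ form a family with parameter $(w,u)$. They have no crossings and
have dimension less than $d$. By induction, we can label all formulas
$\chi^I$ on all pieces in total time $O(n\log(n+1))$, treating the
finitely many predicates $D(u,\cdot)$ that occur as colors. Each point
keeps the labels from all of its pieces.

The sentences $\chi^\emptyset$ give the tests of the \emph{unmarked}
key structure. The marked key structure differs from it only at the
keys $u_j(a_i)$. Comparisons of ranks reveal which marks lie in the
piece at $u_j(a_i)$, and the labels from this piece then give the value
of each test there. So all these values are labeled relations in
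$(a_1,\dots,a_k)$.

There are boundedly many possibilities for these values and for the
numbers of keys of $a_1,\dots,a_k$. For each possibility, $\theta$ is
equivalent to a fixed formula about the unmarked key structure,
evaluated at the keys $u_j(a_i)$. It remains to label such a formula on
the set of keys, since each point can then copy the labels of its keys.

Identify the keys with their ranks. If $P$ has order different from
one, the key structure has only unary predicates, and
Lemma~\ref{lem:line} applies. Suppose that $P$ has order one. Split $W$
into finitely many definable sets over which the relevant cell
decompositions have a fixed shape. Each binary relation in $\theta$ is
then a fixed Boolean combination of conditions of the forms
\[
u\in J,\qquad u\in J\wedge f(u)<v,\qquad u\in J\wedge f(u)\le v,
\]
where $J$ is an interval or a point and $f$ is definable and monotone
on $J$. For each key $u\in J$, binary search finds the first key $v$
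that satisfies the inequality, or $+\infty$. This gives a monotone map
on the keys in $J$, which we extend monotonically to all keys. So
Lemma~\ref{lem:line} applies again. The values of the terms and
predicates in the resulting quantifier-free formula are the required
labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Sort the points of the representation and let $A$ be the set of
distinct points. Let $q$ be the quantifier rank of $\varphi$. Color
each point by the numbers, counted up to $q+k$, of vertices of each
color combination that are mapped to it. Vertices with the same image
and the same colors can be exchanged by an automorphism. So a standard
Ehrenfeucht--Fra\"\i ss\'e argument expresses $\varphi$ as a Boolean
combination of equalities between the $x_i$, their colors, and formulas
about $\Gamma[A]$ evaluated at their images. Apply
Proposition~\ref{prop:family} to the family consisting of $\Gamma$
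alone.
\end{proof}

If $\Gamma$ is defined over $\QQ$, the equivalences in
Lemma~\ref{lem:statistics} can be found by enumerating proofs. The
algorithm can then be computed from $\varphi$.

A set of dimension at most one supports no crossing, since a map on it
whose non-empty fibers are all infinite has finite image. So
Theorem~\ref{thm:labels} applies to every one-parameter family of
objects, such as unit disks centered on a fixed algebraic curve. In
particular, we recover the algorithm of~\cite{GHK15}, and
Proposition~\ref{prop:family} makes its constants depend only on the
formula and the number of lengths.

\begin{cor}\label{cor:dependent}
If $\Gamma$ has no crossing, then the class of $\Gamma$-graphs is
monadically dependent.
\end{cor}

\begin{proof}
Label $\varphi(x,y)$ with $c$ integers per vertex, and fix a set $B$ of
$t$ vertices. The set of $y\in B$ satisfying $\varphi(x,y)$ is
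determined by the order of the labels of $x$ among themselves and
relative to $ct$ fixed numbers. There are $O(t^c)$ possibilities, which
is less than $2^t$ for large $t$.
\end{proof}

We next show that the running time is optimal.

\begin{prop}\label{prop:lower}
If $\Gamma$ has infinitely many classes of twins, then deciding whether
all red vertices have distinct sets of blue neighbors requires
algebraic computation trees of depth $\Omega(n\log n)$.
\end{prop}

\begin{proof}
By definable choice and cell decomposition, $V$ contains a
semialgebraic arc $J$ with no two twins. Choose $n$ points of $J$, and
fix at most $n$ blue points that distinguish their neighborhoods. Let
$n$ red points range over $J$.

In a positive instance the red points are distinct. Hence their order
along $J$ is constant on each connected component of the set of
positive instances. All $n!$ orders occur. Membership in $J^n$ can be
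tested in $O(n)$ steps. By Ben-Or's theorem~\cite{Ben83}, a tree
accepting a subset of $\RR^{mn}$ with $N$ components has depth
$\Omega(\log N)-O(mn)$, which proves the claim.
\end{proof}

\section{Graph Interpretation in Semialgebraic Graphs}
\label{sec:interpret}

Hardness for sparse classes comes from subdivisions of dense
graphs~\cite{DKT13}. We find such subdivisions among the values of the
two readings of a crossing. The following lemma gives them an explicit
parameterization.

\begin{lem}\label{lem:paths}
Let $H$ be a non-empty semialgebraic graph, defined over a real closed
field $K\subseteq\RR$, in which every vertex has infinite degree. There
are $r\ge2$, open boxes $S,T,Y$ of positive dimensions with rational
end points, and $K$-definable maps $p$ on $S$, $q$ on $T$, and
$z_1,\dots,z_{r-1}$ on $S\times T\times Y$ such that
\begin{itemize}
\item $p$ and $q$ are injective,
\item $p(s),z_1(s,t,y),\dots,z_{r-1}(s,t,y),q(t)$ is always a path in
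$H$, and
\item for all $i,s,t$, the fibers of $z_i(s,t,\cdot)$ have empty
interior.
\end{itemize}
\end{lem}

\begin{proof}
We work in $\MM$ and abbreviate $\dim(a/K\gen b)$ to $\dim(a/b)$. Put
$I(a;b)=\dim(a/K)-\dim(a/b)$; this quantity is symmetric. Call a walk
$v_0,\dots,v_\ell$ with $\ell\ge1$ \emph{free} if
\begin{itemize}
\item $\dim(v_i/v_j)\ge1$ whenever $|i-j|=1$, and
\item for every $i$, the parts of the walk before and after $v_i$ are
independent over $K\gen{v_i}$.
\end{itemize}
An edge of maximum dimension over $K$ is a free walk, because all
degrees are infinite. Subwalks and reversals of free walks are free. In
a free walk, if $i<j\le k$, then
\begin{equation}\label{eq:markov}
\dim(v_i/v_k)\ \ge\ \dim(v_i/v_j,v_k)\ =\ \dim(v_i/v_j).
\end{equation}
In particular, $v_i\notin K\gen{v_k}$ for $i\ne k$, and the walk is a
path.

Choose a free walk that minimizes $\mu=I(v_0;v_\ell)$. Take a conjugate
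of it over $K\gen{v_\ell}$ that is independent of it over this field,
and join the two walks at $v_\ell$. By transitivity of independence,
this gives a free walk $v_0,\dots,v_{2\ell}$. Write $p=v_0$ and
$q=v_{2\ell}$.

For $\ell\le i\le2\ell$, inequality~\eqref{eq:markov} gives
$I(p;v_i)\le\mu$, and minimality gives equality. So, for
$\ell\le i<2\ell$, we have $\dim(p/v_i,q)=\dim(p/v_i)=\dim(p/q)$.
Therefore
\[
\dim(v_i/p,q)=\dim(v_i/q)\ge1 .
\]
By symmetry, no inner vertex of the walk belongs to $K\gen{p,q}$.

Put $L=K\gen{v_\ell}$. Then $p\perp_L q$, and both $p$ and $q$ have
positive dimension over $L$. Replace the tuple of inner vertices by a
conjugate $z$ over $K\gen{p,q}$ that is independent of $L$ over this
field. No inner vertex now belongs to $L\gen{p,q}$.

Choose coordinates $s$ of $p$ and $t$ of $q$ that form transcendence
bases over $L$, and coordinates $y$ of $z$ that form a transcendence
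basis over $L\gen{p,q}$. Then $p$, $q$ and $z$ are $L$-definable
functions of $s$, $t$ and $(s,t,y)$, respectively. No $z_i$ is locally
constant in $y$ at $(s,t,y)$, since otherwise its value would lie in
$L\gen{p,q}$. The tuple $(s,t,y)$ is algebraically independent over
$L$. By (F3), all the required properties hold on a box around it.

The existence of such parameters and such a box is a first order
statement over $K$, so they can be chosen in $K$. Finally, shrink the
box to one with rational end points.
\end{proof}

\begin{thm}\label{thm:hard}
If $\Gamma$ has a crossing, then there is an FO interpretation of all
bipartite graphs without isolated vertices in colored $\Gamma$-graphs,
for which representations of linear size can be computed in polynomial
time. Consequently, FO model checking of $\Gamma$-graphs given by their
representations is \AW-hard, and the class of $\Gamma$-graphs is not
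monadically dependent.
\end{thm}

\begin{proof}
Let $(X,g,h)$ be a crossing, defined over the real closure of the
parameters of $\Gamma$. Let $H$ be the bipartite graph whose sides are
disjoint copies of $g(X)$ and $h(X)$, and whose edges are the pairs
$(g(x),h(x))$ for $x\in X$. All degrees in $H$ are infinite, so
Lemma~\ref{lem:paths} applies.

Let $B$ be a bipartite graph with $N$ vertices and edges in total. We
first embed a subdivision of $B$ in $H$. One after another, we choose a
rational tuple $s\in S$ for each left vertex, a tuple $t\in T$ for each
right vertex, and a tuple $y\in Y$ for each edge. We require that the
new vertices of $H$ differ from all those used before.

By quantifier elimination, each possible collision is a Boolean
combination of sign conditions on fixed polynomials in the old tuples
and the new one. For fixed old tuples, the set of new tuples causing
this collision has empty interior. So it suffices to avoid the zeros of
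those polynomials that do not vanish identically after the old tuples
are substituted. There are $O(N)$ of them, of bounded degree. By the
Schwartz--Zippel lemma, a grid with $O(N)$ points per side contains a
suitable tuple. The zero tests take polynomial time even if the
coefficients are transcendental: expand the finitely many coefficients
in a basis over $\QQ$.

For the $i$-th edge of each of the resulting paths, use definable
choice to select a point $x\in X$ such that this edge is
$(g(x),h(x))$, and give it color $i$. Let $Z$ be the set of these
points. For each layer $X_j$, $j\ge1$, of each of the two readings, add
one new vertex for each point in the image of $Z$ in $X_j$. Give each
layer its own color. This defines a colored $\Gamma$-graph with $O(N)$
vertices.

In this graph, each star map is definable between consecutive layers,
since it sends a vertex to its unique neighbor, or its unique
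non-neighbor, in the next layer. If the last map $f$ is a threshold
map, then $f(x)=f(x')$ exactly when $x$ and $x'$ have the same
neighbors in the last layer. Indeed, if $f(x)\ne f(x')$, then one of
these two points distinguishes $x$ from $x'$. So the relation
\[
g(x)=g(x')\ \vee\ h(x)=h(x')
\]
is definable on $Z$ by a fixed formula. It says that the two
corresponding edges of $H$ share a vertex.

The left vertices of $B$ are the classes of this relation on the points
of color $1$, and the right vertices are its classes on the points of
color $r$. Two such classes are adjacent in $B$ exactly when they are
joined by a sequence of points of colors $1,\dots,r$ in which
consecutive points are related. Marking one representative of each
class gives the interpretation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:dependent} and Theorem~\ref{thm:hard} give the last
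assertion and case (3). Theorem~\ref{thm:labels} and
Proposition~\ref{prop:lower} give case (2).

Suppose that $\Gamma$ has finitely many classes of twins. Star maps and
threshold maps are constant on these classes, so every reading is the
identity or has finite image. Hence there is no crossing. The classes
are semialgebraic, and $E$ is constant on each product of two of them.
A sentence of quantifier rank $q$ is therefore decided by counting, up
to $q$, the vertices of each color combination in each class. This
takes linear time.
\end{proof}

We close by showing that the lengths of the readings in a crossing
admit no computable bound, even when only linear inequalities are used.

\begin{prop}
It is undecidable whether a graph defined by a Boolean combination of
linear inequalities with integer coefficients has a crossing.
\end{prop}

\begin{proof}
We reduce from the halting problem for deterministic two-counter
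machines~\cite{Min67}. Let $C$ consist of the triples formed by a
state, coded by an integer, and two real counter values. The transition
map $\sigma$ is a piecewise translation on $C$ with fibers of bounded
size. We may assume that the machine starts in $c_0$ and that, if it
halts, it does so in a fixed configuration $c_1\ne c_0$ at which
$\sigma$ is undefined.

Let $V=C\times\RR^2$. Join $(c,z)$ to $(\sigma(c),z)$. In addition,
join $(c_0,z)$ to $(c_0,z')$ if $z_1=z'_1$, and join $(c_1,z)$ to
$(c_1,z')$ if $z_2=z'_2$.

Suppose that the machine halts, and let $X=\{c_0\}\times\RR^2$. The map
$(c_0,z)\mapsto(c_0,(z_1,0))$ is a star map. The run of the machine
gives a sequence of star maps from $X$ to $\{c_1\}\times\RR^2$, which
we follow by the star map $(c_1,z)\mapsto(c_1,(0,z_2))$. These two
readings form a crossing.

Suppose that the machine does not halt. Then $c_0$ and $c_1$ lie in
different components of the undirected graph of $\sigma$. So each
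component of $\Gamma$ is a graph of bounded degree with at most one
clique added. Replace each such clique by a star with a new center, and
represent the vertices of a $\Gamma$-graph by leaves attached to their
points. This interprets all $\Gamma$-graphs in colored graphs from a
nowhere dense class. Such classes are monadically
dependent~\cite{AA14}. By Theorem~\ref{thm:hard}, $\Gamma$ has no
crossing.
\end{proof}

\begin{thebibliography}{BKTW22}

\bibitem[AA14]{AA14} H.~Adler and I.~Adler.
Interpreting nowhere dense graph classes as a classical notion of model
theory. \emph{European J. Combin.}, 36:322--330, 2014.

\bibitem[BS85]{BS85} J.~T. Baldwin and S.~Shelah.
Second-order quantifiers and the complexity of theories.
\emph{Notre Dame J. Formal Logic}, 26(3):229--303, 1985.

\bibitem[Ben83]{Ben83} M.~Ben-Or.
Lower bounds for algebraic computation trees. In \emph{STOC}, 1983.

\bibitem[BCR98]{BCR98} J.~Bochnak, M.~Coste and M.-F. Roy.
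\emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem[BCK+22]{BCK22} \'E.~Bonnet, D.~Chakraborty, E.~J. Kim,
N.~K\"ohler, R.~Lopes and S.~Thomass\'e.
Twin-width VIII: delineation and win-wins. In \emph{IPEC}, 2022.

\bibitem[BKTW22]{BKTW22} \'E.~Bonnet, E.~J. Kim, S.~Thomass\'e and
R.~Watrigant. Twin-width I: tractable FO model checking.
\emph{J. ACM}, 69(1), 2022.

\bibitem[BL24]{BL24} S.~Braunfeld and M.~C. Laskowski.
Indiscernibles in monadically NIP theories. arXiv:2409.05223, 2024.

\bibitem[DFT96]{DFT96} R.~G. Downey, M.~R. Fellows and U.~Taylor.
The parameterized complexity of relational database queries and an
improved characterization of W[1]. In \emph{DMTCS}, 1996.

\bibitem[DMT24]{DMT24} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk.
Flip-breakability: a combinatorial dichotomy for monadically dependent
graph classes. In \emph{STOC}, 2024.

\bibitem[DMT26]{DMT26} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk.
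First-order model checking on monadically dependent graph classes.
arXiv:2611.08143, 2026.

\bibitem[vdD98]{vdD98} L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem[DKT13]{DKT13} Z.~Dvo\v{r}\'ak, D.~Kr\'al' and R.~Thomas.
Testing first-order properties for subclasses of sparse graphs.
\emph{J. ACM}, 60(5), 2013.

\bibitem[FV59]{FV59} S.~Feferman and R.~L. Vaught.
The first order properties of products of algebraic systems.
\emph{Fund. Math.}, 47:57--103, 1959.

\bibitem[For19]{For19} M.~Fortin.
$\mathrm{FO}=\mathrm{FO}^3$ for linear orders with monotone binary
relations. In \emph{ICALP}, 2019. arXiv:1904.00189.

\bibitem[GHL+15]{GHL15} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, D.~Lokshtanov,
J.~Obdr\v{z}\'alek, S.~Ordyniak, M.~S. Ramanujan and S.~Saurabh.
FO model checking on posets of bounded width. In \emph{FOCS},
pages 963--974, 2015.

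\bibitem[GHK+15]{GHK15} R.~Ganian, P.~Hlin\v{e}n\'y, D.~Kr\'al',
J.~Obdr\v{z}\'alek, J.~Schwartz and J.~Teska.
FO model checking of interval graphs.
\emph{Log. Methods Comput. Sci.}, 11(4:11):1--20, 2015.

\bibitem[GKM25]{GKM25} C.~Geniet, G.~Kim and L.~Meijer.
First-order logic and twin-width for some geometric graphs.
arXiv:2512.21896, 2025.

\bibitem[GKS17]{GKS17} M.~Grohe, S.~Kreutzer and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{J. ACM}, 64(3):17:1--17:32, 2017.

\bibitem[HP22]{HP22} P.~Hlin\v{e}n\'y and F.~Pokr\'yvka.
Twin-width and limits of tractability of FO model checking on geometric
graphs. arXiv:2204.13742, 2022.

\bibitem[HPR19]{HPR19} P.~Hlin\v{e}n\'y, F.~Pokr\'yvka and B.~Roy.
FO model checking on geometric graphs.
\emph{Comput. Geom.}, 78:1--19, 2019.

\bibitem[Min67]{Min67} M.~Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

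\bibitem[See96]{See96} D.~Seese.
Linear time computable problems and first-order descriptions.
\emph{Math. Structures Comput. Sci.}, 6(6):505--526, 1996.

\bibitem[Sim11]{Sim11} P.~Simon.
On dp-minimal ordered structures.
\emph{J. Symbolic Logic}, 76(2):448--460, 2011.

\end{thebibliography}

\end{document}
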